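\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\begin{center}
{\Large\bf Multiplets with different masses require tachyons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all mass spectra of tachyon-free irreducible unitary representations of
finite-dimensional extensions of the Poincar\'e group, in any dimension and
without assuming that the translations commute. The spectrum is either one point
or an interval with Lebesgue spectral measure. In particular, O'Raifeartaigh's
theorem holds without a mass gap. Unitary multiplets with different masses
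exist, but their mass square is always unbounded below.
\end{abstract}

\section{Introduction}

Golfand wanted a generalization of the Poincar\'e group whose multiplets unite
particles of unequal masses, and he regretted that supersymmetry does not do
this. D.V.~Soroka and V.A.~Soroka~\cite{s1}, who recall his remark, proposed an
answer: a tower of states of the centrally extended $(1+1)$-dimensional
Poincar\'e algebra lying on a linear Regge trajectory. In~\cite{s1} the masses
depend on the coordinates. In the later version~\cite{s2} the mass square is
$P^aP_a$ and its values are constants. These states are not normalizable, so the
question remains for unitary representations, and for larger extensions such as
the Maxwell algebra~\cite{bcr,sch,ss} and its higher analogues~\cite{gk}.

The known obstruction is the theorem of O'Raifeartaigh~\cite{or}, made rigorous by
Jost~\cite{jo} and Segal~\cite{se}. If a connected Lie group contains the
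Poincar\'e group, then the eigenspace of an \emph{isolated} point of the mass
spectrum is invariant. This theorem needs commuting translations and a gap in the
spectrum. It does not exclude masses embedded in a continuum or lying at its
threshold, dense sets of masses, or a singular continuous spectrum. Non-isolated
masses were considered by O'Raifeartaigh and B\"ohm~\cite{ob}, who showed that the
group cannot contain a conventional semisimple spectrum-generating group.

Here we remove both restrictions and determine the spectrum. The result settles
Golfand's problem for the finite-dimensional extensions defined in the next
section. The main tool, Proposition~2, is a statement about unitary
representations of an arbitrary connected Lie group.

\section{Extensions of the Poincar\'e algebra}

Let $D\ge2$ and let the metric be $g_{ab}={\rm diag}(-1,1,\dots,1)$. By an
\emph{extension of the Poincar\'e algebra} we mean a finite-dimensional real Lie
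algebra $\g$ that contains the Lorentz algebra, with generators $M_{ab}$, and
translations $P_a$ such that
\begin{equation}
[M_{ab},P_c]=g_{bc}P_a-g_{ac}P_b
\end{equation}
and the subalgebra $\mf p$ generated by the $P_a$ is solvable. The last condition
holds whenever the $[P_a,P_b]$ lie in the radical $\rad\g$. It covers every
finite-dimensional algebra containing the Poincar\'e algebra, the tensor extension
$[P_a,P_b]=Z_{ab}$ of~\cite{ss,s1}, and the finite truncations of the algebra
of~\cite{gk}.

The subalgebra $\mf p$ is a solvable ideal of $\mf f=\mf{so}(1,D-1)+\mf p$. The
ideal $[\mf f,\rad\mf f]$ contains the $P_a$, hence $\mf p$, and it acts
nilpotently in every finite-dimensional representation~\cite[Ch.~I, \S5.3]{bo}.
Therefore
\begin{equation}\label{nil}
\mf p\ \text{acts nilpotently on every finite-dimensional $\g$-module.}
\end{equation}

Let $G$ be a connected Lie group with Lie algebra $\g$, and let $\pi$ be a
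continuous unitary representation of $G$ on a separable Hilbert space $\cH$. The
complex enveloping algebra $U(\g)$ acts on the Fr\'echet space $\cH^\infty$ of
smooth vectors, and $X^*=-X$ for $X\in\g$. The energy is $iP_0$, and the mass
square is
\begin{equation}
M^2=P^aP_a,\qquad
\langle\psi,M^2\psi\rangle=\|P_0\psi\|^2-\sum_{i\ge1}\|P_i\psi\|^2 .
\end{equation}
Lower bounds for these operators are understood on $\cH^\infty$. If the
translations commute in $\pi$, then $M^2$ is a function of their joint spectrum.
It is then self-adjoint, with core $\cH^\infty$, and we denote its spectral
measure by $E$. A \emph{multiplet} is an irreducible $\pi$.

\medskip\noindent
{\bf Theorem.} {\it Every multiplet of an extension of the Poincar\'e algebra is
of exactly one of the following types.
\begin{itemize}
\item[(a)] The translations commute and $M^2$ is a scalar.
\item[(b)] The translations commute and $E$ is equivalent to the Lebesgue measure
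on an interval of positive length, possibly unbounded. In particular, $M^2$ has no
eigenvalues and no singular continuous spectrum.
\item[(c)] The translations do not commute, and neither $M^2$ nor the energy is
bounded below.
\end{itemize}}

The proof occupies Sections 3--5. Section 6 gives consequences for reducible
representations and for supersymmetry, and shows that the Theorem is sharp.

\section{Commutativity of the translations}

{\bf Proposition 1.} {\it If $M^2$ or the energy is bounded below in a unitary
representation, then the translations commute in it.}

\medskip\noindent
{\it Proof.} Suppose $M^2\ge-c$. For a unit vector $\psi\in\cH^\infty$ put
$\psi_t=\pi(\exp tP_0)\psi$. Then
\begin{equation}
-c\le\langle\psi_t,M^2\psi_t\rangle
=\|P_0\psi\|^2-\sum_{i\ge1}\big\|(e^{-t\ad P_0}P_i)\psi\big\|^2 .
\end{equation}
By (\ref{nil}) each $(e^{-t\ad P_0}P_i)\psi$ is a polynomial in $t$. It is
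bounded, hence constant, so $[P_0,P_i]$ acts as zero. Commuting it with $M_{0j}$,
$j\ne i$, we see that $[P_j,P_i]$ acts as zero too.

Suppose now that the energy is bounded below. We use an argument from the theory
of invariant cones~\cite{hhl}. Replace $\g$ by its image under $d\pi$, and let $X$
belong to the second centre $\mf z_2$ of the nilpotent algebra $\mf p$. The
operators
\begin{equation}
i\Ad(\exp tX)P_0=iP_0+it[X,P_0],\qquad t\in\mathbb R,
\end{equation}
have a common lower bound, so $[X,P_0]=0$. Since $\mf z_2$ is stable under the
$M_{ab}$, it commutes with all $P_a$. Thus $\mf z_2$ is the centre of $\mf p$, and
$\mf p$ is abelian. \hfill$\Box$

\section{Unipotent subalgebras}

In this section $G$ is any connected Lie group. Analytic subgroups are denoted by
the capital letters corresponding to their Lie algebras. A subalgebra
$\n\subset\g$ is \emph{unipotent} if $\ad X$ is nilpotent on $\g$ for all
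$X\in\n$. Such a subalgebra is nilpotent by Engel's theorem. For any subalgebra
$\n$ and any $\ad\n$-stable subspace $I\subset U(\n)$ put
\begin{equation}
\cR(I)=\overline{\rm span}\,\{u\psi:\ u\in I,\ \psi\in\cH^\infty\}.
\end{equation}
This space is $N$-invariant.

\medskip\noindent
{\bf Proposition 2.} {\it If $\n$ is unipotent, then $\cR(I)$ is $G$-invariant.
Thus in an irreducible representation either $I$ acts as zero or $\cR(I)=\cH$.}

\medskip
For $I=\n U(\n)$, the space $\cR(I)^\perp$ consists of the $N$-fixed vectors, and
the statement is a case of the Mautner phenomenon~\cite{mo}. For reductive groups
it is related to the purity of rank found by Howe~\cite{ho} and extended by
Salmasian~\cite{sa}. The proof follows the inductive scheme usual in the orbit
method, with an abelian ideal or a Heisenberg ideal at each step. We begin with
five remarks.

\medskip
(i) The space $\cR(I)$ is the closed span of the ranges of the bounded operators
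$u\pi(f)=\pi(uf)$, where $u\in I$ and $f\in C_c^\infty(N)$ acts by integration
over $N$. Indeed, $\pi(f)$ preserves the dense subspace $\cH^\infty$, and
$u\pi(f_k)\psi\to u\psi$ for $\psi\in\cH^\infty$ and an approximate identity
$f_k$. Hence $\cR(I)$ depends only on $\pi|_N$. Countably many pairs $(u,f)$
suffice, so $\cR(I)$ is computed fibrewise in direct integrals. It is therefore
enough to prove Proposition~2 for irreducible $\pi$.

(ii) Replacing $I$ by the two-sided ideal $IU(\n)$ does not change $\cR(I)$. Also
$\pi(g)\cR(I)=\cR(\Ad(g)I)$. So if $\n\subset\mf q$ and $\cR(I)$ is $Q$-invariant,
then $\cR(I)=\cR(I^Q)$, where $I^Q\subset U(\mf q)$ is the span of $\Ad(Q)I$.

(iii) {\it If $\n$ is an ideal of $\mf q$, unipotent or not, then $\cR(I)$ is
$Q$-invariant.} To see this, write $\pi|_N=\int\rho_x\,d\mu(x)$ with irreducible
$\rho_x$. For $g\in Q$ the fibre of $\cR(\Ad(g)I)$ at $x$ is zero if
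$d\rho_x(\Ad(g)I)=0$, and is the whole fibre otherwise. For fixed $x$ this
condition is a system of real-analytic equations in $g$, because $\Ad(g)u$ stays
in a finite-dimensional space. So it holds either on all of $Q$ or on a null set.
It is jointly measurable in $(g,x)$ by (i). Fubini's theorem gives
$\cR(\Ad(g)I)=\cR(I^Q)$ for almost every $g$. The right side is $Q$-invariant, and
hence it equals $\cR(I)$.

(iv) Let $\n\subset\n'$ be unipotent. Successive normalizers form a chain from
$\n$ to $\n'$ in which each term is an ideal of the next. By (ii) and (iii),
$\cR(I)=\cR(I')$ for an $\ad\n'$-stable $I'\subset U(\n')$. So we may always
enlarge $\n$.

(v) Let $\mf l$ be a Levi subalgebra and $\mf r$ the largest nilpotent ideal of
$\g$. The ideal $\mf l+\mf r$ contains $[\g,\g]$, and it contains every
$\ad$-nilpotent $X$. Indeed, on each composition factor of the $\g$-module
$\g_{\mathbb C}$ the radical acts by scalars and $\mf l$ acts with zero trace.
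Hence the radical component of $X$ acts as zero on all factors and belongs to
$\mf r$. Since $\mf r$ acts as zero on these factors, $\n+\mf r$ is unipotent
whenever $\n$ is. A unipotent subalgebra of $\mf l$ lies in the nilradical $\n_0$
of a minimal parabolic subalgebra $\mf m+\mf a+\n_0$ of $\mf l$~\cite{bt}. Thus
every unipotent $\n$ lies in a unipotent subalgebra of the form $\n_0+\mf r$.

\medskip\noindent
{\it Proof of Proposition 2.} We use induction on $\dim\g$ and take $G$ simply
connected and $\pi$ irreducible. If $d\pi$ has a kernel, we pass to the quotient.
So we may assume that $d\pi$ is faithful, and then the centre of $\g$ has
dimension at most one. If $\mf l+\mf r\ne\g$, the induction hypothesis gives
invariance under the normal subgroup with Lie algebra $\mf l+\mf r$, and (ii),
(iii) finish the proof. Hence we may assume
\begin{equation}
\g=\mf l\ltimes\mf r,\qquad \n=\n_0\ltimes\mf r,\qquad
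I\ \text{a two-sided ideal of}\ U(\n).
\end{equation}
The algebra $\ad\g$ is now algebraic, being the sum of a semisimple subalgebra and
an ideal of nilpotent operators. There are three cases.

\medskip
{\it Case 1: $\g$ has a non-central abelian ideal $\mf v$.} Then
$\mf v\subset\mf r\subset\n$. By algebraicity the $G$-orbits in $\mf v^*$ are
locally closed. By Mackey's theorem~\cite{ma}, $\pi$ is induced from an
irreducible representation $\sigma$ of the stabilizer $Q$ of some
$\xi\in\mf v^*$, and $V$ acts in $\sigma$ by the character $e^{i\xi}$. We have
$\dim Q<\dim G$, since otherwise $[\g,\mf v]$ would act as zero. The group $Q$ may
be disconnected, but $\Ad(Q)$ has finitely many components and the centre of $G$
acts by scalars. So the restriction of $\sigma$ to the identity component $Q^0$ is
a finite sum of irreducible representations. Let $p_1,\dots,p_m$ be the
projections onto them.

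Realize $\cH$ by functions $\varphi:G\to\cH_\sigma$ with
\begin{equation}
\varphi(gq)=\chi(q)\sigma(q)^{-1}\varphi(g),\qquad
(\pi(g')\varphi)(g)=\varphi(g'^{-1}g),
\end{equation}
where $\chi(q)=|\det\Ad_{\g/\mf q}(q)|^{1/2}$. Note that $d\chi$ vanishes on
$\ad$-nilpotent elements. Let $\cD\subset\cH^\infty$ be the dense space of smooth
$\varphi$ with compact support modulo $Q$. For $g\in G$ put
\begin{equation}
K_g=\overline{\rm span}\,\{(u\varphi)(g):\ u\in I,\ \varphi\in\cD\}
\subset\cH_\sigma .
\end{equation}

We claim that $K_g$ is the sum of some of the spaces $p_i\cH_\sigma$. Conjugating
$\n$ and $I$ by $g^{-1}$, we may take $g=e$. Put $\mf u=\n\cap\mf q$ and choose a
basis $Y_1,\dots,Y_s$ of a complement to $\mf u$ in $\n$. By the
Poincar\'e--Birkhoff--Witt theorem each $u\in U(\n)$ is uniquely
$\sum_\beta c_\beta(u)Y^\beta$ with $c_\beta(u)\in U(\mf u)$. Then
\begin{equation}
(u\varphi)(e)=\sum_\beta d\sigma(c_\beta(u))\,(Y^\beta\varphi)(e).
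\end{equation}
The $Y_j$ are independent modulo $\mf q$. Hence any finite number of the vectors
$(Y^\beta\varphi)(e)$ can be prescribed arbitrarily in $\cH^\infty_\sigma$, by
taking a polynomial times a cut-off function on a local section of $G\to G/Q$. The
$c_\beta(u)$ with $u\in I$ span a left ideal $I_1$ of $U(\mf u)$, and we obtain
$K_e=\cR(I_1U(\mf u))$, computed in $\sigma$. The ideal $I_1U(\mf u)$ is two-sided
and $\mf u$ is unipotent in $\mf q$. The induction hypothesis for $Q^0$ proves the
claim.

Suppose that $0\ne\Psi\perp\cR(I)$. For $u\in I$, $\varphi\in\cD$ and $X\in\mf v$
we have $\langle\Psi,\pi(\exp X)u\varphi\rangle=0$. As a function of $X$, this is
the Fourier transform of the measure with density
$\langle\Psi(g),(u\varphi)(g)\rangle$ on $G/Q\subset\mf v^*$. So the density
vanishes almost everywhere. Since $\cD$ is separable in the $C^\infty$ topology,
$\Psi(g)\perp K_g$ for almost every $g$. By the claim, for some $i$ the set
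$S=\{g:\ p_iK_g=0\}$ has positive measure. But
\begin{equation}
S=\{g:\ \Ad(g^{-1})I\subset\Lambda\},\qquad
\Lambda=\{w\in U(\g):\ p_i(w\varphi)(e)=0\ \text{for all}\ \varphi\in\cD\},
\end{equation}
and $\Lambda$ is a linear space. So $S$ is given by real-analytic equations, and
$S=G$. Since $K_{gq}=\sigma(q)^{-1}K_g$ and $\sigma$ is irreducible, all $K_g$
vanish. Thus $I$ annihilates $\cD$. Taking adjoints twice, we see that it
annihilates $\cH^\infty$, and $\cR(I)=0$.

\medskip
{\it Case 2: all abelian ideals are central and $\mf r\neq0$.} If $\mf r$ had
nilpotency class at least three, the penultimate nonzero term of its lower central
series would be a non-central abelian ideal of $\g$. So $[\mf r,\mf r]$ lies in
the centre of $\mf r$. This centre is central in $\g$, is one-dimensional, and
acts by a nontrivial character. Hence $\mf r$ is a Heisenberg algebra, possibly of
dimension one. The group $L$ is simply connected, so the Schr\"odinger
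representation of $R$ extends to a representation $\omega$ of $G$ by the
metaplectic construction. By the Stone--von Neumann theorem,
$\pi=\sigma\otimes\omega$ with a unitary representation $\sigma$ of $L=G/R$. Since
$\cR(I)$ is $R$-invariant, it has the form $K\otimes\cH_\omega$.

Let $u\mapsto\sum u'\otimes u''$ be the coproduct followed by the projection
$U(\n)\otimes U(\n)\to U(\n_0)\otimes U(\n)$. The elements
\begin{equation}
\sum\langle\eta',d\omega(u'')\eta\rangle\,u',\qquad
u\in I,\quad\eta,\eta'\in\cH_\omega^\infty,
\end{equation}
span an $\Ad(N_0)$-stable subspace $I_1\subset U(\n_0)$. The algebraic tensor
product $\cH_\sigma^\infty\otimes\cH_\omega^\infty$ is $G$-invariant and dense in
$\cH$, hence dense in $\cH^\infty$~\cite{po}. Therefore a vector $\kappa$ is
orthogonal to $K$ exactly when
$\langle\kappa\otimes\eta',u(\psi\otimes\eta)\rangle=0$ for all $u\in I$ and all
smooth $\psi,\eta,\eta'$. This means that $K=\cR(I_1)$, computed in $\sigma$. By
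induction $K$ is $L$-invariant, so $\cR(I)$ is $G$-invariant.

\medskip
{\it Case 3: $\g$ is semisimple.} For real rank zero, $\n=0$ and there is nothing
to prove. For real rank at least two, $\n$ lies in two different maximal parabolic
subalgebras containing $\mf b=\mf m+\mf a+\n$. They generate $\g$, and the
induction hypothesis applies to each.

Let the real rank be one. By (ii) and (iii) we may assume that $I$ is nonzero and
$\Ad(B)$-stable. The centre $\mf z$ of $\n$ is the root space $\g_\gamma$ of the
largest restricted root. Identify $\mf z^*$ with $\g_{-\gamma}$ by the Killing
form. A nonzero $Y\in\g_{-\gamma}$ belongs to an $\mf{sl}_2$-triple with
semisimple element in $\mf a$. The representation theory of $\mf{sl}_2$ gives two
facts.

First, $[\mf m+\mf a,Y]=\g_{-\gamma}$, so all nonzero $B$-orbits in $\mf z^*$ are
open. Second, if $\n=\g_{\gamma/2}+\g_\gamma$ is not abelian, then $\ad Y$ is
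injective on $\g_{\gamma/2}$, so the form $(X,X')\mapsto\langle Y,[X,X']\rangle$
is nondegenerate there. The coadjoint $N$-orbits with nonzero central part are
then the full fibres of $\n^*\to\mf z^*$. Hence the invariant polynomials on
$\n^*$ come from $\mf z^*$, and by symmetrization the centre of $U(\n)$ is
$U(\mf z)$. For abelian $\n$ this last statement is trivial.

The algebra $\n$ acts locally nilpotently on $I$. By Engel's theorem $I$ contains
a nonzero central element, so $I\cap U(\mf z)\neq0$. Regard the elements of this
space as polynomials on the spectrum $\mf z^*$ of $Z=\exp\mf z$. Their common zero
set is $B$-stable and has no interior, so it lies in $\{0\}$. Consequently every
vector orthogonal to $\cR(I)$ is $Z$-fixed. By the Mautner phenomenon~\cite{mo} it
is fixed by the noncompact simple factor of $G$. Since $\pi$ is irreducible and
$d\pi$ is faithful, there are no such nonzero vectors. Thus $\cR(I)=\cH$.
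\hfill$\Box$

\section{Mass spectrum}

We return to the Theorem. By Proposition~1 it remains to consider an irreducible
$\pi$ in which the translations commute and $M^2$ is not a scalar. Dividing by the
kernel of $d\pi$, we may assume that $\mf p$ is abelian. It is unipotent by
(\ref{nil}).

Put $\delta(u)=[M^2,u]$. For $X\in\g$,
\begin{equation}\label{delta}
\delta(X)=2P^a[P_a,X]-[P^a,[P_a,X]].
\end{equation}
So $\delta$ maps $U(\mf p)(\ad\mf p)^k\g$ into $U(\mf p)(\ad\mf p)^{k+1}\g$, and
$\delta$ is locally nilpotent on $U(\g)$. This is O'Raifeartaigh's observation.

We need its exponentiated form. For $x\in\mf p$ we have
$u\,\pi(\exp x)=\pi(\exp x)\,e^{-\ad x}u$, and $e^{-\ad x}u$ is a polynomial in
$x$. Integrate this against the Fourier transform of a Schwartz function $f$ on
$\mf p^*$. It follows that the function $f(iP)$ of the momenta preserves
$\cH^\infty$, and that
\begin{equation}
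u\,f(iP)\psi=\sum_\alpha(\partial^\alpha f)(iP)\,u_\alpha\psi,\qquad
\psi\in\cH^\infty,
\end{equation}
with finitely many $u_\alpha\in U(\g)$ independent of $f$. Smooth vectors lie in
the domain of every polynomial in the momenta. So, by a cut-off and dominated
convergence, the formula extends to all smooth $f$ whose derivatives have
polynomial growth. In particular, $s\mapsto e^{isM^2}\psi$ is a differentiable
curve in $\cH^\infty$. The derivative of $e^{-isM^2}ue^{isM^2}\psi$ is
$-ie^{-isM^2}\delta(u)e^{isM^2}\psi$, and Taylor's formula gives the finite sum
\begin{equation}\label{flow}
\langle u^*\varphi,e^{isM^2}\psi\rangle=\sum_{k\ge0}\frac{(-is)^k}{k!}
\langle\varphi,e^{isM^2}\delta^k(u)\psi\rangle,\qquad
\varphi,\psi\in\cH^\infty .
\end{equation}

\medskip\noindent
{\it Absolute continuity.} By (iv) and (v) there is a chain of subalgebras
\begin{equation}
\mf p=\n^0\subset\n^1\subset\dots\subset\n^k=\n_0+\mf r\subset
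\n^{k+1}=\mf m+\mf a+\n_0+\rad\g ,
\end{equation}
in which each term is an ideal of the next and all terms but the last are
unipotent. In the rest of this paragraph and the next, commutation refers to
operators on $\cH^\infty$. The operator $M^2$ does not commute with $\n^{k+1}$.
Otherwise it would be a highest weight vector of weight zero in the locally finite
$\mf l$-module $d\pi(U(\g))$. It would then commute with $\mf l$ as well as with
$\rad\g$, and it would be a scalar by Schur's lemma.

Choose $j$ such that $M^2$ commutes with $\n^j$ but not with $\n^{j+1}$. Take
$X\in\n^{j+1}$ for which $v=[M^2,X]$ is a nonzero operator. Since $\n^j$ is an
ideal of $\n^{j+1}$, we have $v\in U(\n^j)$. For $Y\in\n^j$,
\begin{equation}
[Y,v]=[[Y,M^2],X]+[M^2,[Y,X]]=0 .
\end{equation}
Hence $\delta(v)=0$, and the two-sided ideal $I$ generated by $v$ in $U(\n^j)$
satisfies $\cR(I)=\overline{v\cH^\infty}$. By Proposition~2, $v\cH^\infty$ is
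dense in $\cH$.

Now we use the argument familiar from the theory of time operators~\cite{mi}.
Formula (\ref{flow}) with $u=X$ and $\varphi=v\psi$ gives
\begin{equation}
|s|\,\big|\langle v\psi,e^{isM^2}v\psi\rangle\big|
\le\|Xv\psi\|\,\|\psi\|+\|v\psi\|\,\|X\psi\| .
\end{equation}
The spectral measure of $v\psi$ thus has a square-integrable Fourier transform, so
it is absolutely continuous. Such vectors are dense, and therefore $E$ is
absolutely continuous.

\medskip\noindent
{\it The interval.} Let $\Delta$ be a Borel set with $E(\Delta)=0$, and put
$E_\lambda=E((-\infty,\lambda])$. Fix $X\in\g$ and $\varphi,\psi\in\cH^\infty$,
and choose $n\geq1$ with $\delta^{n+1}(X)=0$. Let $h$ and $f_k$ be the integrable
densities of the measures $\langle X^*\varphi,E(d\lambda)\psi\rangle$ and
$\langle\varphi,E(d\lambda)\delta^k(X)\psi\rangle$. They vanish almost everywhere
on $\Delta$. Define distributions by
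\begin{equation}\label{rec}
T_{n+1}=0,\qquad T_k=\frac{f_k}{k!}+T_{k+1}',\qquad k=n,\dots,1 .
\end{equation}
Then (\ref{flow}) says that $h-f_0=T_1'$. Hence $T_1$ differs by a constant from
\begin{equation}
\Phi(\lambda)=\int_{-\infty}^\lambda(h-f_0)
=\langle X^*\varphi,E_\lambda\psi\rangle-\langle\varphi,E_\lambda X\psi\rangle .
\end{equation}
The constant is zero, because $\Phi(-\infty)=0$ and the convolution of $T_1$ with
any test function is integrable.

So $T_1$ is locally absolutely continuous. Reading (\ref{rec}) for increasing $k$,
we find the same for every $T_k$. The derivative of such a function vanishes
almost everywhere on its zero set. Reading (\ref{rec}) for decreasing $k$, we
conclude that $T_n,\dots,T_1=\Phi$ vanish almost everywhere on $\Delta$.

Let $X$ run over a basis of $\g$, and $\varphi,\psi$ over a countable dense subset
of $\cH^\infty$. By continuity, for almost every $\lambda\in\Delta$,
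\begin{equation}
\langle X\varphi,E_\lambda\psi\rangle+\langle\varphi,E_\lambda X\psi\rangle=0
\quad\text{for all}\ X\in\g,\ \varphi,\psi\in\cH^\infty .
\end{equation}
Then $\langle\pi(\exp tX)\varphi,E_\lambda\pi(\exp tX)\psi\rangle$ does not depend
on $t$. So $E_\lambda$ commutes with $\pi(G)$ and equals $0$ or $1$. This is
impossible if $\lambda$ lies strictly between the infimum and the supremum of the
spectrum. Hence $\Delta$ meets this interval in a null set. Together with absolute
continuity this is statement (b), and the Theorem is proved. \hfill$\Box$

\section{Multiplets}

{\bf Corollary.} {\it Let $\pi$ be any unitary representation of an extension of
the Poincar\'e group. Suppose that the translations commute in $\pi$, or that
$M^2$ or the energy is bounded below. Then $E(\Delta)$ commutes with $\pi(G)$ for
every Borel set $\Delta$ of Lebesgue measure zero. In particular, every eigenspace
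of $M^2$ is invariant. If $\g$ is the even part of a finite-dimensional Lie
superalgebra whose action on $\cH^\infty$ extends $d\pi$, then the smooth vectors
of each eigenspace are also preserved by the odd generators.}

\medskip\noindent
{\it Proof.} By Proposition~1 the translations commute. Decompose $\pi$ into
irreducible representations. Almost all of them are of type (a) or (b), and in
each of these $E(\Delta)$ is $0$ or $1$. This proves the first assertion. For an
odd generator $S$, (\ref{nil}) and (\ref{delta}) show that $\delta^n(S)$ acts as
zero for large $n$. If $\psi$ is smooth and $M^2\psi=\lambda\psi$, then
$(M^2-\lambda)^nS\psi=\delta^n(S)\psi=0$. Since $M^2$ is self-adjoint,
$M^2S\psi=\lambda S\psi$. \hfill$\Box$

\medskip
{\it Every interval of masses occurs.} Take three mutually commuting Lorentz
vectors $P^{(0)}_a,P^{(1)}_a,P^{(2)}_a$ with commuting components, and a Lorentz
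scalar that rotates the last two into each other. Put
$P_a=P^{(0)}_a+P^{(1)}_a$. For $\alpha\ge\beta>0$ consider the orbit of momenta
\begin{equation}
(\alpha\,w,\ \beta\cos\theta\,w,\ \beta\sin\theta\,w),
\end{equation}
where $w$ runs over the future unit hyperboloid. The representation on the
square-integrable functions on this orbit is irreducible and has positive energy.
The mass $\alpha+\beta\cos\theta$ fills $[\alpha-\beta,\alpha+\beta]$. With a
hyperbolic rotation, $\beta>0$ and $\alpha+\beta\ge0$, the mass
$\alpha+\beta\cosh\theta$ fills $[\alpha+\beta,\infty)$. Single masses occur for
the Poincar\'e group itself. So the mass spectra of positive-energy multiplets are
exactly the points and the closed intervals of $[0,\infty)$.

\medskip
{\it Different masses occur in type (c).} This is the Landau spectrum, whose
relation to the Maxwell group goes back to~\cite{bcr,sch}. Let $\g$ be the tensor
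extension with $D\ge3$, and let $N$ be the nilpotent group generated by $P_a$ and
$Z_{ab}$. For $F>0$ define an irreducible representation $\rho$ of $N$ on
$L^2(\mathbb R,dy)$ by
\begin{equation}
P_0=-i\mu,\qquad P_1=\partial_y,\qquad P_2=iFy,\qquad P_i=0\quad(i\ge3).
\end{equation}
In $\rho$ the operator $M^2=\mu^2+\partial_y^2-F^2y^2$ has the pure point spectrum
\begin{equation}\label{landau}
{\cal M}^2=\mu^2-(2k+1)F,\qquad k=0,1,2,\dots
\end{equation}
The same is true in every Lorentz transform of $\rho$. Almost every irreducible
component of ${\rm Ind}_N^G\rho$ restricts to $N$ as a direct integral of these
transforms. It is therefore a unitary multiplet with exactly the masses
(\ref{landau}). The Casimir operator $C=M^2+Z^{ab}M_{ba}$ of~\cite{ss} is a scalar
in it. So the angular momentum in the plane of the field,
${\cal J}=Z^{ab}M_{ba}/2F$, obeys
\begin{equation}
{\cal J}=\alpha(0)+\alpha'{\cal M}^2,\qquad
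\alpha(0)=\frac{C}{2F},\qquad\alpha'=-\frac1{2F}.
\end{equation}
This is the unitary counterpart of the trajectory of~\cite{s1,s2}. By the Theorem,
no choice of extension can remove its tachyons and keep a discrete tower.

For the two-dimensional algebra of~\cite{s1,s2} there is no such unitary
multiplet. If the central element acts as zero, $M^2$ is a scalar. Otherwise
$P_1\pm P_0$ form a canonical pair, and $M^2$ is a nonzero multiple of the dilation
generator $i(y\partial_y+\frac12)$, which has no eigenvalues.

\medskip
{\it Nilpotency alone is not enough.} The following example shows why the proof
needs more than (\ref{delta}). The polynomials orthogonal with respect to
$e^{-x}dx+c\,\delta_0$ on $[0,\infty)$, $c>0$, are eigenfunctions, with distinct
eigenvalues, of a fourth-order differential operator $A$ with polynomial
coefficients~\cite{kr}. Both $x$ and $A$ are symmetric on the polynomials, and
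$(\ad x)^5A=0$. Yet $x$ has the eigenvalue $0$ at the threshold of its continuous
spectrum. Its eigenspace contains no nonzero polynomial, so it does not reduce
$A$. By Proposition~2 and its consequences above, this cannot happen for the mass
operator of a finite-dimensional group.

\section{Conclusion}

For finite-dimensional extensions of the Poincar\'e group, Golfand's problem has
unitary solutions, but in all of them the mass square and the energy are unbounded
below. Once either is bounded below, a multiplet has one mass or a Lebesgue
continuum of masses, and a single sharp mass excludes all others. Neither
noncommuting translations, nor masses embedded in a continuum, nor supersymmetry
changes the last conclusion.

A physical solution must therefore give up one of our hypotheses. It may use an
infinite-dimensional or deformed algebra, or a Lie algebra representation that
does not integrate to the group, as in~\cite{fs}. It may also use translations
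that generate a non-solvable algebra, as in anti-de~Sitter space. We have not
treated these possibilities.

\end{document}
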